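\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tw}{\tilde w}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Instability of the Euler loop at every speed, and the stability threshold for solitary waves of twisted rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
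\maketitle

\begin{abstract}
We study the solitary waves of an infinite inextensible elastic rod moving in three-dimensional space. In the absence of twist, they are travelling Euler loops. Il'ichev showed that, under unit tension, the loops with speed $c<1/\sqrt2$ are linearly unstable, and asked whether the faster ones are stable. We prove that the loop is orbitally unstable at every speed. For $c>1/\sqrt2$, the time scale of the instability is $\delta^{-2}$, up to logarithms, for a perturbation of size $\delta$. More generally, the wave with maximal curvature $2k$ and torsion $\sigma$ is stable if $k<|\sigma|$ and unstable if $k>|\sigma|$, whatever its speed. We also treat rods with rotary inertia, for which the threshold has an explicit correction. In that case the solutions exist as long as they stay near the wave. Without rotary inertia our Cauchy theory is only local, and instability means that the solution leaves a fixed neighbourhood of the orbit or breaks down. The proof combines a monotonicity formula for the momentum with a Liouville type theorem: a perturbation with negative energy forces the wave to spin, and a spinning wave has to radiate.
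\end{abstract}

\section{Introduction}
We consider the equations of motion of an infinite inextensible elastic rod,
\begin{equation}\tag{K}\label{K}
\pa_t\tau=\pa_sv,\qquad (1-\alpha\pa_{ss})\pa_tv=\pa_s\big(\lambda\tau-\pa_{ss}\tau+\Omega\,\tau\times\pa_s\tau\big),\qquad|\tau|=1 .
\end{equation}
Here $s\in\R$ is the arclength, $\tau\in\mathbb S^2$ and $v\in\R^3$ are the tangent and the velocity of the centreline, and the scalar $\lambda$ is the Lagrange multiplier of the constraint, which we call the tension. These are Kirchhoff's equations for a rod with circular cross-section, when the inertia of the sections for rotations about the tangent is neglected. The twisting moment $\Omega\in\R$ is then uniform, and it is held constant. The parameter $\alpha\geq0$ measures the remaining rotary inertia. The case $\alpha=\Omega=0$ is the dynamical Euler elastica \cite{BT,CD}, and the case $\alpha>0$, $\Omega=0$ is the model of \cite{CM,KS}.

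The rod is straight and at rest at infinity, with direction $e=e_3=(0,0,1)$. By a \emph{solution} on a time interval $J$ we mean a pair with $(\tau-e,v)\in\mathcal C^1(J,\mathcal S(\R))$ which satisfies \eqref{K} for some $\lambda$. We do not prescribe the limits of $\lambda$ at infinity. With $M:=1-\alpha\pa^2$, and with $\ip{\cdot,\cdot}$ the scalar product of $L^2(\R)$, the energy norm is given by
$$\|(u,v)\|_X^2:=\|u\|_{H^1}^2+\ip{Mv,v}.$$

The solitary waves of \eqref{K} are explicit (see \cite{CD,CDLLT}). Given $k>0$ and a speed $c$ with $\beta:=1-\alpha c^2>0$, we set
$$\sigma:=\frac{\Omega}{2\beta},\qquad\gamma:=\frac c{\sqrt\beta},\qquad f:=k^2+\sigma^2,\qquad\kappa(x):=2k\sech(kx),$$
and
\begin{equation}\label{wave}
\rho(x):=\frac{\kappa(x)}f\big(\cos\sigma x,\sin\sigma x,0\big),\qquad T:=\Big(1-\frac{\kappa^2}{2f}\Big)e+\rho',\qquad U:=T-e .
\end{equation}
Then $(T,-cU)(s-ct)$ solves \eqref{K}, with tension $c^2+\beta f$ at infinity. Its centreline has curvature $\kappa$ and torsion $\sigma$, and we denote its Frenet frame by $(T,N,B)$. For $\Omega=0$ it is Euler's planar loop. For $c=0$ it is the localized buckling mode of a twisted cable \cite{Coyne,TC}. If $R_\theta$ is the rotation of angle $\theta$ about $e$, the distance to the orbit of the wave is
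$$d(t):=\inf_{a,\theta\in\R}\big\|(\tau,v)(t)-(R_\theta T,-cR_\theta U)(\cdot-a)\big\|_X .$$

The loop is orbitally stable under \emph{planar} perturbations. This was shown by Beliaev and Il'ichev \cite{BI} for $\alpha=0$, assuming that the Cauchy problem is well-posed; see Dichmann, Maddocks and Pego \cite{DMP} for $\alpha>0$. In space, the Hessian of the action has a negative direction, and the theory of Grillakis, Shatah and Strauss \cite{GSS} does not decide the matter. For $\alpha=\Omega=0$ and $c^2+k^2=1$, Il'ichev \cite{Il} found an unstable eigenvalue when $c^2<1/2$. He left the range $1/2\leq c^2<1$ open \cite[Section 6]{Il}. He conjectured that these loops are at least marginally stable, by analogy with a model which has the same linearization and whose solitary waves are orbitally stable.

Our main result shows that no loop is orbitally stable, and gives the threshold for twisted waves. It involves the number
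$$\Delta:=k^2-\sigma^2\Big(1+\frac{4\alpha^2\gamma^2f}{1+\alpha f}\Big),$$
which is $k^2-\sigma^2$ when $\alpha=0$, and $k^2$ when $\Omega=0$.

\begin{thm}\label{thm:main}
Let $\alpha\geq0$, $\Omega\in\R$, $k>0$ and $\alpha c^2<1$. There exist positive numbers $\delta_0$, $\eps_0$, $C$ and $m$ with the following properties.

$(i)$ Assume that $\Delta<0$. Any solution with $d(0)\leq\delta_0$ satisfies $d(t)\leq Cd(0)$ on its interval of existence.

$(ii)$ Assume that $\Delta>0$ and $\alpha f<1$. For $0<\delta\leq\delta_0$, consider the initial datum
\begin{equation}\label{datum}
\tau^\delta:=\frac{T+\delta\kappa^2B}{|T+\delta\kappa^2B|},\qquad v^\delta:=-c(\tau^\delta-e),
\end{equation}
for which $d(0)\leq C\delta$. No solution with this datum satisfies $d<\eps_0$ on the whole interval $[0,\delta^{-2}|\log\delta|^m]$.

When $\alpha>0$, the data in $(i)$ which decay exponentially with all their derivatives have global solutions, and the solution in $(ii)$ exists until $d$ reaches $\eps_0$.
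\end{thm}

For fast loops, the time scale in $(ii)$ is optimal up to the logarithm.

\begin{thm}\label{thm:long}
Let $\Omega=0$, $\alpha c^2<1$ and $\alpha k^2<1$, and assume that
\begin{equation}\label{fast}
\gamma^2>k^2\,\frac{3+\alpha k^2}{3+6\alpha k^2-\alpha^2k^4}.
\end{equation}
There exist $\delta_0,C>0$ such that any solution with $d(0)\leq\delta\leq\delta_0$ satisfies $d(t)\leq C\delta$ for all $t$ in its interval of existence with $|t|\leq C^{-1}\delta^{-2}|\log\delta|^{-2}$.
\end{thm}

\begin{remarks}
$(i)$ In the setting of \cite{Il}, condition \eqref{fast} reads $c^2>1/2$. Thus Theorem \ref{thm:long} is a nonlinear form of the conjectured marginal stability, and Theorem \ref{thm:main} shows that it does not last. The latter also covers the speeds $c^2\leq1/2$.

$(ii)$ For $\alpha=0$, we prove local existence in the appendix, but we do not rule out that a smooth solution breaks down while $d$ is small. In this case, statement $(ii)$ says that the solution leaves the neighbourhood or breaks down within the given time. Either event contradicts orbital stability in the sense of \cite{GSS}.

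$(iii)$ For $\alpha=0$, the value $k=|\sigma|$ maximizes the slack $\int(1-T\cdot e)=4k/f$ at fixed twisting moment. This is the point at which the static analysis of Coyne \cite{Coyne} predicts the formation of a loop (see also \cite{NHT}). Theorem \ref{thm:main} shows that it is the dynamical threshold at every speed.

$(iv)$ We do not treat the borderline case $\Delta=0$. The condition $\alpha f<1$ is empty for $\alpha=0$. Otherwise, it requires the length scale $f^{-1/2}$ of the wave to exceed the radius of gyration of the section.
\end{remarks}

It is known that the emission of radiation can destabilize a mode with negative energy. We refer to Hagerty, Bloch and Weinstein \cite{HBW} for gyroscopic systems coupled to a wave field, and to \cite{Cu,CuM,KPS} for nonlinear Schr\"odinger equations. In the latter works, a mode with non-zero frequency is coupled to the continuous spectrum through a Fermi golden rule. Here the frequency is zero, and we do not use any dispersive estimate or spectral assumption.

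The mechanism can be described heuristically as follows. The negative mode of a fast loop is a slow spin about the axis $e$, with rate $\theta'$ and energy of order $-\theta'^2$. Since the mass of the loop lies off the axis, the centrifugal force emits waves of amplitude $\theta'^2$. They carry away positive energy at a rate $\theta'^4$, so that the spin increases on the time scale $\theta'^{-2}$.

In the proof, we bound the emitted radiation by a monotonicity formula. The use of such formulae in rigidity and instability arguments is due to Martel and Merle \cite{MM1,MM2}. For subsonic waves, the monotone quantity is a localized momentum, as in the works of B\'ethuel, Gravejat and Smets \cite{BGS} and Bahri \cite{Ba}. We then show that the wave must spin, by means of a functional of the type introduced in \cite{BSS,GSS}, and we bound the radiation from below by following the centre of mass. A difficulty specific to \eqref{K} is that the tension is non-local and, for $\alpha=0$, is not controlled by the energy norm. We show that it is controlled up to a time derivative.

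Section 2 contains the intermediate statements and the proof of Theorem \ref{thm:main}. These statements are proved in Sections 3 to 5, and Theorem \ref{thm:long} is proved in Section 6. The appendix deals with the Cauchy problem.

\section{Main steps for the proof of Theorem \ref{thm:main}}
All implicit constants depend only on $\alpha$, $\Omega$, $c$ and $k$. We denote by $\Pi_\tau$ the orthogonal projection onto $\tau^\perp$, and we set $F_\perp:=\Pi_eF$ and $\ip y:=(1+|y|^2)^{1/2}$.

\subsection{The moving frame}
We take $x=s-ct$ as space variable and $\sqrt\beta\,t$ as time variable, which we still call $t$. In terms of $u:=\tau-e$ and $w:=(v+cu)/\sqrt\beta$, system \eqref{K} becomes
\begin{equation}\label{eq}
\pa_t\tau=\pa_xw,\qquad M(\pa_tw-2\gamma\pa_xw)=\pa_xQ,\qquad Q:=-\pa_{xx}\tau+2\sigma\tau\times\pa_x\tau-fe+\tilde\lambda\tau,
\end{equation}
with $\tilde\lambda:=(\lambda-c^2)/\beta$. The field $Q$ is bounded at each time, since $\pa_xQ\in\mathcal S(\R)$. As $u\cdot e=-|u|^2/2$, its normal part is
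\begin{equation}\label{S}
S(\tau):=\Pi_\tau Q=-\pa_{xx}u+2\sigma\tau\times\pa_xu+fu-\Big(|\pa_xu|^2+\frac f2|u|^2\Big)\tau .
\end{equation}
The solitary wave is the equilibrium $(T,0)$, and $S(T)=0$.

The slack $D:=\frac12\|u\|_{L^2}^2=-\int u\cdot e$ is conserved. So is the momentum $P:=\int\mathfrak p$, where
$$\mathfrak p:=u\cdot(w-\gamma u)+\alpha\,\pa_xu\cdot\pa_x(w-\gamma u).$$
Indeed, from $\pa_t(w-\gamma u)=\pa_x(\gamma w+M^{-1}Q)$ and $2\pa_xu\cdot Q=\pa_x(f|u|^2-|\pa_xu|^2)$, we obtain
\begin{equation}\label{flux}
\pa_t\mathfrak p=\pa_x\mathfrak j,\qquad\mathfrak j:=\frac12\big(|w|^2+\alpha|\pa_xw|^2+|\pa_xu|^2-f|u|^2\big)+u\cdot M^{-1}Q .
\end{equation}

\subsection{Modulation and orbital stability}
For $\zeta=\zeta_1N+\zeta_2B$, we introduce the quadratic form
$$\cH(\zeta,w):=\ip{L_-\zeta_1,\zeta_1}+\ip{L_+\zeta_2,\zeta_2}+\ip{Mw,w},$$
where $L_-:=-\pa_{xx}+k^2-\frac12\kappa^2$ and $L_+:=-\pa_{xx}+k^2-\frac32\kappa^2$. Its polar form is denoted by $\cH(\cdot\,;\cdot)$.

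\begin{lem}\label{lem:mod}
Consider a solution for which $d$ is small enough on an interval $J$. There exist $a,\theta\in\mathcal C^1(J)$ such that, with $y:=x-a(t)$,
\begin{equation}\label{decomp}
\tau=R_{\theta}(T+\eps)(y,t),\qquad w=R_{\theta}\tw(y,t),\qquad\ip{\eps,T'}=\ip{\eps,e\times T}=0 .
\end{equation}
The function $n(t):=\|(\eps,\tw)(t)\|_X$ satisfies $n\asymp d$ and $|a'|+|\theta'|\lesssim n$. Moreover, there exists a number $H$, independent of time, such that
\begin{equation}\label{H}
H=\tfrac12\cH(\zeta,\tw)+O(n^3),\qquad\zeta:=\Pi_T\eps .
\end{equation}
\end{lem}

We call $H$ the energy of the perturbation. Throughout, $y$ stands for $x-a(t)$, and time derivatives of functions of $(x,t)$ are taken at fixed $x$. The sign of $\Delta$ decides whether the conservation of $D$ and $P$ removes the negative direction of $\cH$.

\begin{prop}\label{prop:stab}
If $\Delta<0$ and $n(0)$ is small enough, then $n(t)\lesssim n(0)$ as long as the solution exists.
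\end{prop}

\begin{prop}\label{prop:neg}
If $\Delta>0$, there exist $Z,V\in\mathcal C_c^\infty(\R,\R^3)$ with
\begin{equation}\label{ZV}
Z\cdot T=0,\qquad\int_\R Z=\int_\R V=0,\qquad\ip{MU,V-2\gamma Z}=0,
\end{equation}
which have the following property. For any solution with $H\leq0$ and $n$ small enough, the functions $\ell:=\cH\big((Z,V);(\zeta,\tw)\big)$ and $\nu:=|\ip{\eps,\kappa^2B}|$ satisfy
\begin{equation}\label{cone}
|\ell|\asymp\nu\asymp n,\qquad|\nu'|\lesssim n .
\end{equation}
\end{prop}

\subsection{The tension and the monotonicity formula}
Let $H_*:=H^{-1}(\R)$ if $\alpha=0$, and $H_*:=L^2(\R)$ if $\alpha>0$. In both cases $\|\pa_t\tau\|_{H_*}\lesssim n$, and multiplication by a function of $H^1+W^{1,\infty}$ is bounded on $H^1$ and on $H_*$. For a function $g(x,t)$, we set
$$\tn g:=\|\ip y^2g\|_{H^1}+\|\ip y^2\pa_tg\|_{H_*}.$$
The next proposition is the only information on the tension that we need.

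\begin{prop}\label{prop:tension}
Consider a solution with $n$ small enough on $J$. For any $Y\in\mathcal C^1(J,\mathcal S(\R,\R^3))$, there exists $\cN_Y\in\mathcal C^1(J)$ such that
$$|\cN_Y|+\big|\ip{Q,Y}-\ip{S(\tau),Y}-\cN_Y'\big|\lesssim n\,\tn{Y\cdot\tau}.$$
\end{prop}

We measure the radiation at a large distance $A$ from the wave. Let $K\geq2/k$ be a large constant, which is fixed in Subsection \ref{sub:mono}. For a small number $\eta>0$, we set
$$A:=100K|\log\eta|,\qquad\omega(y):=\sech\Big(\frac{y-A}K\Big)+\sech\Big(\frac{y+A}K\Big),$$
and
$$b(t)^2:=\int_\R\omega(y)^2\big(|w|^2+\alpha|\pa_xw|^2+|\pa_xu|^2+|u|^2\big)\,dx .$$
Since $U$ and $U'$ are $O(e^{-k|y|})$, we have $b\lesssim n+\eta^{50}$. We repeatedly use the fact that $A^j\eta\to0$ as $\eta\to0$, for any fixed $j$.

\begin{prop}\label{prop:mono}
Assume that $k>|\sigma|$ and $\alpha f<1$, and let $\eta$ be small enough. For any solution with $n\leq\eta$ on $J$, there exists $I\in\mathcal C^1(J)$ such that
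$$I'\geq b^2-C\eta^{50},\qquad|I|\lesssim n^2+\eta^{50}.$$
\end{prop}

\subsection{The Liouville type theorem}
In this subsection, $\Delta>0$ and $\alpha f<1$. In particular $k>|\sigma|$. In the following statement, $\Gamma$ and $p$ are localized versions of the transverse first moment of the mass and of the transverse linear momentum. The last inequality expresses that a wave with negative energy spins or radiates.

\begin{prop}\label{prop:spin}
Let $\eta$ be small enough, and consider a solution with
\begin{equation}\label{window}
H\leq0\qquad\text{and}\qquad\eta^{10}\leq n\leq\eta\quad\text{on }J .
\end{equation}
There exist $\Gamma,p\in\mathcal C^1(J,e^\perp)$ and $G\in\mathcal C^1(J,\R)$ such that $|\Gamma|\lesssim1$, $|p|+|G|\lesssim A^2n$, and
$$|p'|\lesssim b,\qquad|\Gamma'-p|\lesssim A(b+n^2),\qquad G'\geq n-C(|p|+Ab).$$
\end{prop}

A suitable combination of $I$, $\Gamma$, $p$, $G$ and $\nu$ is increasing, and this gives the following inequality.

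\begin{prop}\label{prop:int}
There exists $m_0>0$ such that, under the assumptions of Proposition \ref{prop:spin},
\begin{equation}\label{int}
\int_{t_1}^{t_2}n^4\,dt\leq|\log\eta|^{m_0}\big(n(t_1)^2+n(t_2)^2\big)\qquad\text{for all }t_1<t_2\text{ in }J .
\end{equation}
\end{prop}

We then remove the restriction on the range of $n$.

\begin{thm}\label{thm:liouville}
There exists $\eps_1>0$ such that the following holds for any solution with $n\leq\eps_1$ on an interval $J$. If $H\leq0$ and $J=\R$, then $n\equiv0$. If $H<0$, then
$$|J|\lesssim|H|^{-1}\big|\log|H|\big|^{m_0}.$$
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
Statement $(i)$ is Proposition \ref{prop:stab}. For the datum \eqref{datum}, we have $w=0$. The difference $\tau^\delta-T=\delta\kappa^2B+O(\delta^2)$ has no component along $N$, and its component along $B$ is even. By \eqref{frenet} below, it satisfies \eqref{decomp} with $a=\theta=0$. Since $L_+\kappa^2=-3k^2\kappa^2$, formula \eqref{H} gives
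$$H=-\tfrac32k^2\|\kappa^2\|_{L^2}^2\,\delta^2+O(\delta^3).$$
Statement $(ii)$ follows from Theorem \ref{thm:liouville}, with $m=m_0+1$. The assertions on the case $\alpha>0$ follow from Proposition \ref{prop:cauchy1}, after decreasing $\eps_0$ and $\delta_0$. \qed

\section{Proofs of the orbital stability and of the coercivity properties}
We first record some identities. We have $\kappa''=k^2\kappa-\kappa^3/2$ and $\kappa'^2=k^2\kappa^2-\kappa^4/4$. Along a curve with curvature $\kappa$ and torsion $\sigma$, the vector $(f-\kappa^2/2)T-\kappa'N+\sigma\kappa B$ is therefore constant, with norm $f$. We place the curve so that this vector is $fe$. Then $(\kappa B+2\sigma U)'=fe\times T$, so the projection $\rho$ of the curve onto $e^\perp$ can be normalized by $fe\times\rho=\kappa B+2\sigma U$. This gives $|\rho|=\kappa/f$ and $e\cdot(\rho\times\rho')=\sigma|\rho|^2$, which is \eqref{wave} up to a rotation about $e$. Hence
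\begin{equation}\label{frenet}
T'=\kappa N,\quad fe\times T=\sigma\kappa N+\kappa'B,\quad f\,\Pi_TU=\kappa'N-\sigma\kappa B,\quad\Pi_TT''=\kappa'N+\sigma\kappa B,
\end{equation}
and
\begin{equation}\label{profile}
T''-2\sigma T\times T'+fe=\mu T,\qquad\mu:=f-\tfrac32\kappa^2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:mod}}
The fields $T'$ and $e\times T$ are linearly independent by \eqref{frenet}. The implicit function theorem thus gives \eqref{decomp}, with $n\asymp d$. If $Q=R_\theta\tilde Q(y,t)$, then \eqref{eq} reads
\begin{equation}\label{modeq}
\begin{aligned}
\pa_t\eps&=\pa_y\tw+a'\pa_y(T+\eps)-\theta'e\times(T+\eps),\\
M\pa_t\tw&=\pa_y(2\gamma M\tw+\tilde Q)+M(a'\pa_y\tw-\theta'e\times\tw).
\end{aligned}
\end{equation}
Testing the first equation against $T'$ and $e\times T$, we obtain $|a'|+|\theta'|\lesssim n$.

The twisting moment contributes to the energy through the variation of the writhe (see \cite{Fu}). Set $\Theta:=(T+j\eps)/|T+j\eps|$ for $0\leq j\leq1$, and
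$$\mathcal W:=\int_0^1\!\!\int_\R\det(\Theta,\pa_y\Theta,\pa_j\Theta)\,dy\,dj=\int_0^1\!\!\int_\R\frac{\det(T,T'+j\pa_y\eps,\eps)}{(1-j(1-j)|\eps|^2)^{3/2}}\,dy\,dj .$$
Since $|\Theta|=1$, we have
$$\pa_t\det(\Theta,\pa_y\Theta,\pa_j\Theta)-\pa_j\det(\Theta,\pa_y\Theta,\pa_t\Theta)=\pa_y\det(\Theta,\pa_t\Theta,\pa_j\Theta).$$
It follows that $\mathcal W'=\ip{\tau\times\pa_x\tau,\pa_xw}$. The modulation terms do not contribute, because $(\tau\times\pa_x\tau)\cdot\pa_x\tau=0$ and $(\tau\times\pa_x\tau)\cdot(e\times\tau)=-\pa_x(e\cdot u)$. We define
$$H:=\frac12\ip{Mw,w}+\frac12\int_\R\big(|\pa_xu|^2+f|u|^2-|U'|^2-f|U|^2\big)+2\sigma\mathcal W .$$
As $\tau\cdot\pa_xw=0$, we find $H'=\ip{\pa_xQ,w}+\ip{Q,\pa_xw}=0$.

Next, $\mathcal W=\ip{T\times T',\eps}+\frac12\ip{T\times\pa_y\eps,\eps}+O(n^3)$, and $\frac12\int(|u|^2-|U|^2)=-\int e\cdot\eps$. By \eqref{profile} and the constraint $T\cdot\eps=-|\eps|^2/2$, the terms of $H$ which are linear in $\eps$ add up to $\frac12\int\mu|\eps|^2$. Since $\eps=\zeta+O(n^2)$ in $H^1$, we obtain
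\begin{equation}\label{hess}
2H=\ip{M\tw,\tw}+\int_\R\big(|\zeta'|^2+2\sigma(T\times\zeta')\cdot\zeta+\mu|\zeta|^2\big)+O(n^3).
\end{equation}
Finally, $\zeta'=-\kappa\zeta_1T+(\zeta_1'-\sigma\zeta_2)N+(\zeta_2'+\sigma\zeta_1)B$. The integrand in \eqref{hess} is therefore $\zeta_1'^2+\zeta_2'^2+\kappa^2\zeta_1^2+(\mu-\sigma^2)|\zeta|^2$, which gives \eqref{H}. \qed

\subsection{Proof of Proposition \ref{prop:stab}}
The operators $L_\pm$ are those of the cubic Schr\"odinger soliton (see \cite{We}). The operator $L_-$ is non-negative, with kernel $\Span(\kappa)$. The operator $L_+$ has kernel $\Span(\kappa')$, and its only negative eigenvalue is $-3k^2$, which is simple with eigenfunction $\kappa^2$. By \eqref{frenet}, the form $\cH$ is thus non-degenerate with Morse index one on
$$X_0:=\big\{(\zeta,w)\in X:\ \zeta\cdot T=0,\ \ip{\zeta,T'}=\ip{\zeta,e\times T}=0\big\},$$
a space which contains $(\zeta,\tw)(t)$. We use two standard facts.

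\smallskip\noindent(a) If $\cH$ is positive definite on the common kernel in $X_0$ of finitely many continuous linear forms $l_i$, then $\|\cdot\|_X^2\lesssim\cH+C\sum l_i^2$ on $X_0$. This holds because $\cH$ is the sum of a coercive form and of a weakly continuous one.

\smallskip\noindent(b) Let $g\neq0$ be orthogonal to the kernel of $L_\pm$. In the case of $L_+$, assume that $\ip{L_+^{-1}g,g}<0$. Then
$$\ip{L_\pm z,z}\geq\ip{g,z}^2/\ip{L_\pm^{-1}g,g},$$
with equality if and only if $z\in\Span(L_\pm^{-1}g)+\ker L_\pm$. To see this, write $z$ as a multiple of $L_\pm^{-1}g$ plus an element of $g^\perp$. The two terms are $L_\pm$-orthogonal, and by the count of negative eigenvalues, $L_\pm$ is positive on $g^\perp$ outside its kernel.

\smallskip
The linearizations of $D$ and $P$ are $l_1:=\ip{U,\zeta}$ and $l_2:=\ip{MU,w-2\gamma\zeta}$. Assume that $l_1=l_2=0$, and set $r:=\ip{\zeta_2,\kappa}$. By \eqref{frenet}, the two constraints read
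$$\ip{\zeta_1,\kappa'}=\sigma r,\qquad\ip{MU,w}=-4\alpha\gamma\sigma r .$$
We have $L_-(x\kappa)=-2\kappa'$, $L_+(\kappa+x\kappa')=-2k^2\kappa$, $\|\kappa\|_{L^2}^2=8k$ and $|U|^2=\kappa^2/f$. Hence
$$\ip{L_-^{-1}\kappa',\kappa'}=2k,\qquad\ip{L_+^{-1}\kappa,\kappa}=-\frac2k,\qquad\ip{MU,U}=\frac{8k(1+\alpha f)}f .$$
By (b) and the Cauchy-Schwarz inequality,
\begin{equation}\label{Delta}
\cH(\zeta,w)\geq\Big(\frac{\sigma^2}{2k}-\frac k2+\frac{2\alpha^2\gamma^2\sigma^2f}{k(1+\alpha f)}\Big)r^2=-\frac{\Delta}{2k}\,r^2 .
\end{equation}
Equality is attained for each value of $r$. For $r=0$, it is attained only on the kernel of $\cH$.

When $\Delta<0$, fact (a) therefore applies to $l_1$ and $l_2$. Along a solution, the conservation laws give $|H|\lesssim n(0)^2$ and $|l_1|+|l_2|\lesssim n(0)+n(t)^2$. Thus $n(t)^2\lesssim n(0)^2+n(t)^3$ as long as $n$ is small, and a continuity argument concludes the proof. \qed

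\subsection{Proof of Proposition \ref{prop:neg}}
Fix a non-negative $\chi_0\in\mathcal C_c^\infty(-1,1)$ with integral one. Let $\mathcal D$ be the space of smooth compactly supported pairs $(Z,V)$ with $Z\cdot T=0$, $\int Z_\perp=0$ and $\int V=0$. It is dense in $\{(\zeta,w)\in X:\zeta\cdot T=0\}$. Indeed, the integrals can be corrected by means of the fields
$$R^{-1}\chi_0(x/R-2)\,\Pi_Te_i\quad(i=1,2),\qquad R^{-1}\chi_0(x/R)\,e_i\quad(i=1,2,3).$$
As $R\to\infty$, these fields tend to $0$ in $H^1$, while their integrals tend to $e_i$.

The intersection of a dense subspace with a closed subspace of finite codimension is dense in the latter. By the equality case in \eqref{Delta}, there is thus a pair $(Z,V)\in\mathcal D$ with $l_1=l_2=0$ and $\cH(Z,V)<0$. Since $\ip{U,Z}=-\int Z\cdot e$, it satisfies \eqref{ZV}.

As $\cH$ has index one, it is positive definite on the elements of $X_0$ which are $\cH$-orthogonal to a given negative vector. We apply (a) with $(Z,V)$, and then with $(\kappa^2B,0)$. When $H\leq0$, this gives $n^2\lesssim\ell^2+n^3$ and $n^2\lesssim\nu^2+n^3$. The bounds $|\ell|+\nu\lesssim n$ are clear, and $|\nu'|\lesssim n$ follows from \eqref{modeq}. \qed

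\section{Proofs of the tension estimate and of the monotonicity formula}
\subsection{Proof of Proposition \ref{prop:tension}}
Set $W_0(x,t):=\int_{a(t)}^xw$. Then $|W_0|\lesssim\ip y^{1/2}n$, and $\ip y^{-2}MW_0$ is $O(n)$ in the dual space of $H_*$. Integrating \eqref{eq} in space, we find a vector $r_0(t)\in\R^3$ such that
$$Q=\pa_tMW_0-2\gamma Mw+r_0 .$$
We determine $r_0$ with test fields orthogonal to $\tau$. Since $T$ is not constant on any interval, the matrix
\begin{equation}\label{matrix}
\mathcal J:=\int_\R\chi_0(y)\,\Pi_\tau\,dx
\end{equation}
is uniformly positive definite for small $n$. The fields $Z_i:=\chi_0(y)\Pi_\tau\mathcal J^{-1}e_i$ are supported in $|y|\leq1$ and satisfy
$$Z_i\cdot\tau=0,\qquad\int_\R Z_i=e_i,\qquad\|Z_i\|_{H^1}+\|\pa_tZ_i\|_{H_*}\lesssim1 .$$
The map $u\mapsto S(\tau)$ is locally Lipschitz from $H^1$ to $H^{-1}$, and vanishes on the orbit of the wave. Hence $\ip{Q,Z_i}=\ip{S(\tau),Z_i}=O(n)$, and
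$$r_0\cdot e_i=-\frac d{dt}\ip{MW_0,Z_i}+O(n).$$
The field $W:=W_0-\sum_i\ip{MW_0,Z_i}e_i$ obeys the same bounds as $W_0$, and
$$Q=\pa_tMW-2\gamma Mw+r_1(t),\qquad|r_1|\lesssim n .$$

Now let $g:=Y\cdot\tau$ and $\cN_Y:=\ip{MW,g\tau}$. As $Q=S(\tau)+(Q\cdot\tau)\tau$, we have
$$\ip{Q-S(\tau),Y}=\ip{Q,g\tau}=\cN_Y'-\ip{MW,\tau\pa_tg+g\pa_xw}-2\gamma\ip{Mw,g\tau}+r_1\cdot\int_\R g\tau .$$
By the multiplication property of $H^1$ and $H_*$, each of the last three terms is $O(n\tn g)$, and so is $\cN_Y$. \qed

\subsection{Proof of Proposition \ref{prop:mono}}\label{sub:mono}
We have $|\omega^{(j)}|\leq C_jK^{-j}\omega$. Conjugating $M$ by $\omega$ or $\omega^2$ therefore adds a first order operator whose coefficients are $O(\alpha/K)$ in $W^{1,\infty}$. By a Neumann series, for $K$ large and $j=1,2$,
\begin{equation}\label{conj}
\omega^{-j}M^{-1}\omega^j=M^{-1}+O(K^{-1})\quad\text{as operators on }H^1\text{ and on }H_* .
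\end{equation}
We set
$$\varphi(y):=\int_0^y\omega^2,\qquad\tilde u:=\omega u,\qquad Y:=M^{-1}(\omega^2u),\qquad g:=Y\cdot\tau .$$
By \eqref{flux} and the bound $|a'|\lesssim\eta$,
\begin{equation}\label{virial}
-\frac d{dt}\int_\R\varphi\,\mathfrak p=\frac12\int_\R\omega^2\big(|w|^2+\alpha|\pa_xw|^2+|\pa_xu|^2-f|u|^2\big)+\ip{Q,Y}+O(\eta b^2).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The quadratic terms.}
Let $L_\infty:=-\pa_{xx}+2\sigma e\times\pa_x+f$. We write $\ip{L_\infty u,Y}=\ip{\omega L_\infty\omega^{-1}\tilde u,\ \omega^{-1}M^{-1}\omega\tilde u}$ and use \eqref{conj} to obtain
$$\frac12\int_\R\omega^2\big(|\pa_xu|^2-f|u|^2\big)+\ip{L_\infty u,Y}=\Big\langle\Big(M^{-1}L_\infty-\frac{\pa_{xx}+f}2\Big)\tilde u,\tilde u\Big\rangle+O(K^{-1})\|\tilde u\|_{H^1}^2 .$$
The symbol of $L_\infty$ is a Hermitian matrix with eigenvalues $\xi^2+f$ and $(\xi\pm\sigma)^2+k^2$, which are all at least $k^2$. The symbol of the operator on the right-hand side is thus bounded from below by
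$$\frac{k^2}{1+\alpha\xi^2}+\frac{\xi^2-f}2\geq\frac{1-\alpha f}2\,\xi^2+\frac{k^2-\sigma^2}{2(1+\alpha\xi^2)}\gtrsim1+\xi^2 .$$
We fix $K$ large enough. Then, for some $c_0>0$, the integral on the right-hand side of \eqref{virial} and $\ip{L_\infty u,Y}$ add up to at least $c_0b^2$. From now on, constants may depend on $K$.

\medskip\noindent\textbf{Step 2.} \emph{The tension.}
The function $g$ is quadratic in $u$. Indeed, since $u\cdot e=-|u|^2/2$,
$$g=(\omega^{-1}Y)\cdot\tilde u-\tfrac12M^{-1}|\tilde u|^2 .$$
By \eqref{conj}, the fields $\tilde u$ and $\omega^{-1}Y$ are $O(b)$ in $H^1$, and their time derivatives are $O(b)$ in $H_*$. Similarly, $\omega^{-2}Y$ is bounded in $H^1$, and $\omega^{-2}\pa_tY$ is bounded in $H_*$. Hence
\begin{equation}\label{g}
\|g\|_{H^1}+\|\pa_tg\|_{H_*}\lesssim b^2,\qquad\|\omega^{-2}g\|_{H^1}+\|\omega^{-2}\pa_tg\|_{H_*}\lesssim1 .
\end{equation}
With a smooth partition of unity, we use the first bound for $|y|\leq3A$. We use the second one for $|y|\geq2A$, where $\ip y^2\omega^2\lesssim\eta^{50}$. This gives $\tn g\lesssim A^2b^2+\eta^{50}$. By Proposition \ref{prop:tension},
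$$\ip{Q,Y}=\ip{S(\tau),Y}+\cN_Y'+O(A^2\eta b^2+\eta^{50}),\qquad|\cN_Y|\lesssim n^2+\eta^{50}.$$

\medskip\noindent\textbf{Step 3.} \emph{End of the proof.}
By \eqref{S},
$$\ip{S(\tau)-L_\infty u,Y}=2\sigma\ip{u\times\omega\pa_xu,\omega^{-1}Y}-\int_\R\Big(|\pa_xu|^2+\frac f2|u|^2\Big)g .$$
On $|y|\leq A/2$ we have $\omega\lesssim\eta^{50}$, while $\|u\|_{H^1(|y|\geq A/2)}\lesssim n+\eta^{50}$. In view of \eqref{g}, the right-hand side is $O(\eta b^2+\eta^{50})$. For $\eta$ small, the function
$$I:=-\frac2{c_0}\Big(\int_\R\varphi\,\mathfrak p+\cN_Y\Big)$$
therefore satisfies $I'\geq b^2-C\eta^{50}$. Since $\varphi$ is bounded, and $|\varphi|\lesssim\eta^{50}$ on $|y|\leq A/2$, we also have $|I|\lesssim n^2+\eta^{50}$. \qed

\section{Proof of the Liouville theorem}
Let $\chi(y)$ be a smooth even function, equal to $1$ for $|y|\leq A$ and to $0$ for $|y|\geq A+1$, with derivatives bounded independently of $A$. On the support of $\chi'$ we have $\omega\gtrsim1$.

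\subsection{Proof of Proposition \ref{prop:spin}}
By \eqref{window}, we have $\eta^{50}\leq n^5$ and $b\lesssim n$.

\medskip\noindent\textbf{Step 1.} \emph{The transverse momentum.}
For $i=1,2$, let $Y_i:=(M^{-1}\chi')(y)\,e_i$. By \eqref{eq},
$$\frac d{dt}\int_\R\chi w_i=-(2\gamma+a')\int_\R\chi'w_i-\ip{Q,Y_i}.$$
For $\alpha>0$, the kernel of $M^{-1}$ is a multiple of $e^{-|x|/\sqrt\alpha}$. As $K$ is large, $M^{-1}\chi'$ and its derivatives are $O(\omega^2)$ for any $\alpha\geq0$. Hence $\ip{S(\tau),Y_i}=O(b)$ by \eqref{S}. Moreover, $Y_i\cdot\tau=(M^{-1}\chi')u_i$ and $\ip y^2\omega\lesssim A^2$, so that $\tn{Y_i\cdot\tau}\lesssim A^2b$. We set $p_i:=\int\chi w_i+\cN_{Y_i}$. Proposition \ref{prop:tension} gives
$$|p'|\lesssim b,\qquad p=\int_\R\chi w_\perp+O(b),\qquad|p|\lesssim An .$$

\medskip\noindent\textbf{Step 2.} \emph{The centre of mass.}
We set $\Gamma:=-\int y\chi\,u_\perp$. Since $U_\perp=\rho'$, we have
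\begin{equation}\label{Gamma}
\Gamma=R_\theta\Gamma_A+O(A^2n),\qquad\Gamma_A:=\int_\R(y\chi)'\rho\ \xrightarrow[A\to\infty]{}\ \int_\R\rho=\frac{2\pi}f\sech\Big(\frac{\pi\sigma}{2k}\Big)e_1\neq0 .
\end{equation}
Moreover, $\int(y\chi)'\rho'=O(\eta^{50})$, so that $\int(y\chi)'u_\perp=O(An)$. Therefore
$$\Gamma'=\int_\R(y\chi)'(w_\perp+a'u_\perp)=p+O\big(A(b+n^2)\big).$$
Consider $G_1:=|\Gamma_A|^{-2}\,\Gamma\cdot R_\theta(e\times\Gamma_A)$. By \eqref{Gamma}, we have $|G_1|\lesssim A^2n$ and
\begin{equation}\label{G1}
G_1'=-\theta'+O\big(|p|+Ab+A^2n^2\big).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{The negative direction.}
By \eqref{ZV}, the fields $Z$ and $V-2\gamma Z$ have compactly supported primitives $F_1$ and $F_2$. Let $G_0:=\ip{MF_1,\tw}+\ip{MF_2,\eps}$. By \eqref{modeq},
$$G_0'=-\ip{Z,\tilde Q}-\ip{MV,\tw}+a'\ip{MF_2,T'}-\iota\,\theta'+O(n^2),\qquad\iota:=\ip{MF_2,e\times T}.$$
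The coefficient of $a'$ is $-\ip{MU,V-2\gamma Z}=0$.

We apply Proposition \ref{prop:tension} to $Y:=R_\theta Z(y)$. Here $Y\cdot\tau=Z\cdot\eps$, so that $\tn{Y\cdot\tau}\lesssim n$ and
$$\ip{Z,\tilde Q}=\ip{S(T+\eps),Z}+\cN_Y'+O(n^2).$$
We expand \eqref{S}, using $Z\cdot T=0$ and the fact that $Z$, $\zeta$ and $T'$ are coplanar. This gives
$$\ip{S(T+\eps),Z}=\int_\R\big(\zeta'\cdot Z'+2\sigma(T\times\zeta')\cdot Z+\mu\,\zeta\cdot Z\big)+O(n^2).$$
The integral is the polar form of the one in \eqref{hess}. Hence $(G_0+\cN_Y)'=-\ell-\iota\theta'+O(n^2)$, and by \eqref{G1},
$$\big(\iota G_1-G_0-\cN_Y\big)'=\ell+O\big(|p|+Ab+A^2n^2\big).$$
By \eqref{cone}, the continuous function $\ell$ has a constant sign on $J$, and $|\ell|\gtrsim n$. We take for $G$ a suitable constant multiple of $\iota G_1-G_0-\cN_Y$. \qed

\subsection{Proof of Proposition \ref{prop:int}}
We denote by $\Lambda$ a fixed power of $A$, which may change from line to line, and we set $h:=|p|+Ab$. By \eqref{cone}, Proposition \ref{prop:spin} and Young's inequality, there exist $c_1,C_1>0$ such that
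$$(G\nu^3)'\geq4c_1n^4-Chn^3-C|G|n^3\geq3c_1n^4-Chn^3-C_1|G|^3n .$$
On the other hand,
$$(G|G|^3)'=4|G|^3G'\geq4|G|^3n-\Lambda hn^3 .$$
Using Young's inequality again, and $b^4\leq b^2$, we obtain
\begin{equation}\label{c1}
\big(G\nu^3+C_1G|G|^3\big)'\geq2c_1n^4-\Lambda\big(|p|^4+b^2\big).
\end{equation}
Next, since $A|p|\leq1$,
\begin{equation}\label{c2}
\big(|p|^2\,\Gamma\cdot p\big)'\geq|p|^4-CA|p|^3(b+n^2)-C|p|^2b\geq\tfrac12|p|^4-Cb^2-\Lambda n^5 .
\end{equation}
We set
$$\mathcal V:=G\nu^3+C_1G|G|^3+A^{j_1}|p|^2\,\Gamma\cdot p+A^{j_2}I .$$
We choose $j_1$ so that \eqref{c2} absorbs the term $\Lambda|p|^4$ of \eqref{c1}. We then choose $j_2$ so that Proposition \ref{prop:mono} absorbs all the terms in $b^2$. As $\eta^{50}\leq n^5$, we obtain, for $\eta$ small,
$$\mathcal V'\geq2c_1n^4-\Lambda n^5\geq c_1n^4,\qquad|\mathcal V|\leq\Lambda n^2 .$$
An integration in time gives \eqref{int}. \qed

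\subsection{Proof of Theorem \ref{thm:liouville}}
Let $H\leq0$. We take $\eps_1$ so small that Proposition \ref{prop:int} applies for all $\eta\leq\eps_1^{1/3}$.

\medskip\noindent\textbf{Step 1.} \emph{For $t_1<t_2$ in $J$, we have}
\begin{equation}\label{peak}
\max_{[t_1,t_2]}n^3\leq\max\{n(t_1),n(t_2)\}.
\end{equation}
Assume the contrary, and let $\eta=n(t_0)$ be the maximum of $n$ on $[t_1,t_2]$. There is an interval $J'\ni t_0$ on which $\eta^3\leq n\leq\eta$, with $n=\eta^3$ at both ends. By \eqref{cone} and the Gronwall lemma, $n(t)\gtrsim\eta e^{-C|t-t_0|}$. For $\eps_1$ small, $J'$ thus contains $[t_0-1,t_0+1]$. Then \eqref{int} gives $\eta^4\lesssim|\log\eta|^{m_0}\eta^6$, which is impossible for $\eps_1$ small.

\medskip\noindent\textbf{Step 2.} \emph{If $0<\eta\leq\eps_1^{1/3}$ and $\eta^{10}\leq n_-\leq n\leq\eta$ on an interval $J'\subset J$, then}
\begin{equation}\label{length}
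|J'|\leq2\pi|\log\eta|^{m_0}\,n_-^{-2}.
\end{equation}
We may assume that $J'$ is compact, with midpoint $t_0$. Set $\Lambda:=|\log\eta|^{m_0}$ and $F(r):=\int_{t_0-r}^{t_0+r}n^4$. Then $F'\geq2n_-^4$, and \eqref{int} gives $F^2\leq2\Lambda^2F'$. Hence $F'\geq n_-^4+F^2/(4\Lambda^2)$. Since $F$ is finite, this forces $|J'|/2\leq\pi\Lambda n_-^{-2}$.

\medskip\noindent\textbf{Step 3.} \emph{End of the proof.}
Assume first that $J=\R$ and $\eta:=\sup n>0$. By \eqref{length}, every time lies between two times at which $n<\eta^{10}$. By \eqref{peak}, we get $\eta^3\leq\eta^{10}$, a contradiction.

Assume now that $H<0$. We may take $J$ compact. Let $n_*=n(t_0)$ be the minimum of $n$ on $J$. By \eqref{H}, we have $n_*^2\gtrsim|H|$. Set $\eta_j:=n_*^{3^{-j}}$. Let $t_j$ be the first time $t\geq t_0$ at which $n=\eta_j$, or $\max J$ if there is none. If $t_j<\max J$, then $\eta_j\leq\eps_1$. For $t\in[t_j,t_{j+1}]$, we apply \eqref{peak} on $[t_0,t]$ and obtain
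$$\eta_{j+1}^9=\eta_j^3\leq\max\{n_*,\eta_j^3\}\leq n(t)\leq\eta_{j+1}.$$
We can thus apply \eqref{length} to each of these intervals. Summing over $j$ yields
$$\max J-t_0\leq2\pi|\log n_*|^{m_0}\Big(n_*^{-2}+\sum_{j\geq1,\ \eta_j\leq\eps_1}\eta_{j-1}^{-2}\Big)\lesssim n_*^{-2}|\log n_*|^{m_0}.$$
The same argument bounds $t_0-\min J$. \qed

\section{Proof of Theorem \ref{thm:long}}
Here $\sigma=0$, $B=e_2$ and $e\times\rho=k^{-2}\kappa B$. The angular momentum about $e$ is not continuous for the energy norm, so we use a localized version of it.

\medskip\noindent\textbf{Step 1.} \emph{Coercivity.}
Set $l:=\ip{M\kappa,\tw\cdot B-2\gamma\zeta_2}$. We have $L_+^{-1}M\kappa=-(\kappa+x\kappa')/(2k^2)+\alpha x\kappa'/2$ and $\|\kappa'\|_{L^2}^2=8k^3/3$, so that
$$\ip{M\kappa,\kappa}=\frac{8k}3(3+\alpha k^2),\qquad\ip{L_+^{-1}M\kappa,M\kappa}=-\frac2{3k}\big(3+6\alpha k^2-\alpha^2k^4\big)<0 .$$
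When $l=0$, fact (b) and the Cauchy-Schwarz inequality give
$$\cH(\zeta,\tw)\geq\Big(\frac{4\gamma^2}{\ip{M\kappa,\kappa}}+\frac1{\ip{L_+^{-1}M\kappa,M\kappa}}\Big)\ip{M\kappa,\zeta_2}^2 .$$
The coefficient is positive by \eqref{fast}. As in the proof of Proposition \ref{prop:stab}, fact (a) and the conservation of $H$ yield, as long as $n$ is small,
\begin{equation}\label{coer}
n(t)\lesssim n(0)+|l(t)| .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{The localized angular momentum.}
Assume that $n\leq\eta$ on $[0,t_1]$, with $t_1\leq\eta^{-2}$. Then $b\lesssim\eta$. Let $z$ be the primitive of $u_\perp$ such that $\int_{y>0}\chi'z=0$. We have $z=R_\theta(\rho+z_1)(y,t)$, where $\pa_yz_1=\eps_\perp$ and $|z_1|\lesssim A\eta$ for $|y|\leq A+1$. Differentiating the normalization, we find
$$\pa_tz=w_\perp+z_0(t),\qquad z_0=\int_{y>0}\chi'(w_\perp+a'u_\perp)=O(b).$$
We set $\mathcal L:=\ip{\chi\,e\times z,M(w-\gamma u)}$. Since $(e\times\rho)\cdot MU=0$, an expansion and an integration by parts give
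\begin{equation}\label{Ll}
\mathcal L=\ip{M(e\times\rho),\tw-2\gamma\eps}+O(A^3\eta^2)=k^{-2}l+O(A^3\eta^2).
\end{equation}
With $Y:=\chi'e\times z$, equation \eqref{eq} yields
$$\mathcal L'=\ip{\chi\,e\times(w+z_0)-a'Y,\,M(w-\gamma u)}-\ip{\chi\,e\times u+Y,\,\gamma Mw+Q}.$$
For any two fields $F_1$ and $F_2$,
$$\ip{\chi e\times F_1,MF_2}+\ip{\chi e\times F_2,MF_1}=\alpha\int_\R\chi'\big((e\times F_1)\cdot\pa_xF_2+(e\times F_2)\cdot\pa_xF_1\big).$$
Moreover, $e\times u$ is orthogonal to $e$ and to $\tau$, so that $\ip{\chi e\times u,Q}=\int\chi'(e\times u)\cdot\pa_xu$. The terms of $\mathcal L'$ which contain neither $z_0$ nor $Y$ thus add up to $O(b^2)$. The term in $z_0$ is $O(A\eta b)$, because $\int(M\chi)\rho'=O(\eta^{50})$.

Finally, $Y$ is supported where $\omega\gtrsim1$, and $\|Y\|_{H^1}\lesssim A\eta$. Its products with $Mw$, $Mu$ and $S(\tau)$ are therefore $O(A\eta b)$. We also have $Y\cdot\tau=\chi'(e\times z)\cdot u$, so that $\tn{Y\cdot\tau}\lesssim A^3\eta b$. By Proposition \ref{prop:tension},
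\begin{equation}\label{Lprime}
|(\mathcal L+\cN_Y)'|\lesssim A\eta b,\qquad|\cN_Y|\lesssim\eta^2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{End of the proof.}
Proposition \ref{prop:mono} gives $\int_0^{t_1}b^2\lesssim\eta^2$. By \eqref{coer}, \eqref{Ll}, \eqref{Lprime} and the Cauchy-Schwarz inequality, there exists $C_0$, independent of $\eta$, such that $n(0)\leq C_0\delta$ and
$$n(t)\leq C_0\big(\delta+A^3\eta^2+A\eta^2\sqrt t\,\big)\quad\text{on }[0,t_1].$$
We choose $\eta:=4C_0\delta$. For $\delta$ small and $t\leq(8C_0A\eta)^{-2}$, the right-hand side is at most $\eta/2$. A continuity argument concludes the proof for positive times. Negative times are treated in the same way. \qed

\appendix
\section{Appendix}
We return to the variables of \eqref{K}. Initial data are assumed to satisfy $|\tau^0|=1$ and $\tau^0\cdot\pa_sv^0=0$.

\subsection{The Cauchy problem with rotary inertia}
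For rods of finite length, global existence is proved in \cite{CM,KS} by reduction to a semilinear wave equation. We use the same reduction. On the line, we must in addition bound the force far from the wave.

\begin{prop}\label{prop:cauchy1}
Let $\alpha>0$. There exists $\eps_2>0$ with the following property. Assume that $d(0)<\eps_2$, and that $\tau^0-e$, $v^0$ and all their derivatives are $O(e^{-\vartheta_0|s|})$ for some $\vartheta_0>0$. Then \eqref{K} has a solution with this datum, either on $[0,\infty)$, or on an interval $[0,t_*]$ with $d(t_*)=\eps_2$. The same holds for negative times.
\end{prop}

\begin{proof}
By scaling, we may take $\alpha=1$. Fix $0<\vartheta<\min\{\vartheta_0,1\}$, and let $H^j_\vartheta$ be the space of functions $g$ with $\cosh(\vartheta s)g\in H^j$. We consider the system
\begin{equation}\label{wavesys}
\pa_{tt}\tau-\pa_{ss}\tau=\pa_{ss}h,\qquad-\pa_{ss}h+\Pi_\tau h=g:=\big(|\pa_t\tau|^2-|\pa_s\tau|^2\big)\tau+\Omega\,\tau\times\pa_s\tau,
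\end{equation}
with $(\tau,\pa_t\tau)(0)=(\tau^0,\pa_sv^0)$.

\medskip\noindent\textbf{Step 1.} \emph{Local existence.}
Let $j\geq1$ and $u=\tau-e\in H^{j+1}_\vartheta$, with $|\tau|>1/2$ and $\tau\times e\not\equiv0$. The operator $-\pa_{ss}+\Pi_e$ is Fredholm of index zero from $H^{j+2}_\vartheta\oplus\Span(e,\tanh(s)e)$ to $H^j_\vartheta$. Indeed, its kernel is $\Span(e)$, and its range is defined by $\int g\cdot e=0$. The operator $-\pa_{ss}+\Pi_\tau$ is a compact perturbation of it. By an integration by parts, an element of its kernel is a constant multiple of $e$ which is everywhere parallel to $\tau$, hence is zero. This operator is therefore invertible, and $\pa_{ss}h\in H^j_\vartheta$ depends smoothly on $(u,\pa_t\tau)\in H^{j+1}_\vartheta\times H^j_\vartheta$. The free wave group acts on this space, so \eqref{wavesys} has a unique maximal solution in it.

The function $\phi:=|\tau|^2-1$ solves $\pa_{tt}\phi-\pa_{ss}\phi=2(|\pa_s\tau|^2-|\pa_t\tau|^2)\phi$ with zero data, so it vanishes. Then \eqref{K} holds with
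$$v:=v^0+\int_0^t\pa_s(\tau+h),\qquad\lambda:=1+(h+g)\cdot\tau .$$

It remains to bound the solution in $H^{j+1}_\vartheta\times H^j_\vartheta$, and $\pa_{ss}h$ in $H^j_\vartheta$, on any bounded interval $[0,t_*)$ on which $d\leq\eps_2$. By the Duhamel formula, the solution then has a limit at $t_*$ and can be continued, for every $j$. From now on, constants may depend on $t_*$ and on the datum. We set
$$E:=|\pa_t\tau|^2+|\pa_s\tau|^2+|u|^2,\qquad\cE:=2+\int_\R\cosh^2(\vartheta s)E .$$
Since $d\leq\eps_2$, we have $\int E\lesssim1$.

\medskip\noindent\textbf{Step 2.} \emph{We have $\|h\|_{L^\infty}\lesssim\log\cE$.}
From \eqref{wavesys} and the inequality $|g\cdot h|\leq CE\ip h+\frac12|\Pi_\tau h|^2$, we deduce that
$$\pa_{ss}\ip h\geq\mathcal R-CE,\qquad\mathcal R:=\frac{|h\times\pa_sh|^2}{\ip h^3}+\frac{|\Pi_\tau h|^2}{2\ip h}.$$
As $\pa_sh$ vanishes at infinity, this gives
\begin{equation}\label{slope}
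\int_\R\mathcal R\lesssim1,\qquad-C\int_{-\infty}^sE\leq\pa_s\ip h(s)\leq C\int_s^\infty E .
\end{equation}
Let $s_0(t)$ be the centre of the wave, which is bounded on $[0,t_*)$ by Lemma \ref{lem:mod}. If $L:=|h(s_0)|$ is large, then $|h|\asymp L$ on $[s_0-1,s_0+1]$ by \eqref{slope}, and the unit vector $\hat h:=h/|h|$ satisfies
$$\int_{s_0-1}^{s_0+1}\big(|\pa_s\hat h|^2+|\Pi_\tau\hat h|^2\big)\lesssim L^{-1}.$$
Hence $\hat h(s_0)\cdot\mathcal J\hat h(s_0)\lesssim L^{-1}$, where $\mathcal J$ is the uniformly positive matrix \eqref{matrix}. This shows that $L\lesssim1$. By \eqref{slope} again, for any $R\geq1$,
$$\|h\|_{L^\infty}\lesssim1+\int_\R|s-s_0|E\lesssim R+e^{-\vartheta R}\cE .$$
We choose $R=1+\vartheta^{-1}\log\cE$.

\medskip\noindent\textbf{Step 3.} \emph{Weighted estimates.}
We have $(1-\pa_{ss})h_\perp=(g+(\Pi_e-\Pi_\tau)h)_\perp$, with $|\Pi_e-\Pi_\tau|\lesssim|u|$ and $\int\cosh(\vartheta s)E\lesssim\cE^{1/2}$. Young's convolution inequality gives
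$$\|\Pi_\tau h\|_{H^0_\vartheta}\lesssim(1+\|h\|_{L^\infty})\,\cE^{1/2}.$$
The normal part of $\pa_{ss}h$ is $\Pi_\tau h-\Omega\tau\times\pa_s\tau$. The weighted energy identity for the wave equation thus yields $\cE'\lesssim\cE\log\cE$. Hence $\cE$ and $\|h\|_{L^\infty}$ are bounded. Next, $q_\pm:=\pa_t\tau\pm\pa_s\tau$ satisfy
$$(\pa_t\mp\pa_s)|q_\pm|^2=2q_\pm\cdot(\Pi_\tau h-\Omega\tau\times\pa_s\tau),$$
so they are bounded in $L^\infty$ by the Gronwall lemma. The Moser inequalities, applied on unit intervals, now give
$$\|g\|_{H^i_\vartheta}\lesssim\|(u,\pa_t\tau)\|_{H^{i+1}_\vartheta\times H^i_\vartheta}\qquad\text{for }0\leq i\leq j .$$

Assume that $(u,\pa_t\tau)$ is bounded in $H^i_\vartheta\times H^{i-1}_\vartheta$, as is the case for $i=1$. Using the identities $\pa_{ss}h=\Pi_\tau h-g$ and $\pa_s(\Pi_\tau h)=(\pa_s\Pi_\tau)h+\Pi_\tau\pa_sh$ in turn, we bound $\Pi_\tau h$ in $H^1_\vartheta,\dots,H^i_\vartheta$. The Gronwall lemma then bounds $(u,\pa_t\tau)$ in $H^{i+1}_\vartheta\times H^i_\vartheta$, and hence $\pa_{ss}h$ in $H^i_\vartheta$. We conclude by induction on $i$.
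\end{proof}

\subsection{The Cauchy problem without rotary inertia}
We use the Hasimoto transform \cite{Ha}, as Burchard and Thomas \cite{BT} did for closed rods.

\begin{prop}
Let $\alpha=0$ and $(\tau^0-e,v^0)\in\mathcal S(\R)$, with $\tau^0\not\equiv e$. Then \eqref{K} has a solution with this datum on an open interval containing $0$.
\end{prop}

\begin{proof}
Identify $\tau^\perp$ with $\mathbb C$ by means of an oriented frame which is parallel along the rod and fixed at $s=-\infty$. Let $q$ and $\psi$ be the coordinates of $\pa_s\tau$ and $\pa_t\tau$, and set $\mathcal A:=\int_{-\infty}^s\Im(\bar\psi q)$. A field $F$ with tangential and normal components $(F_0,F_1)$ has the derivatives
\begin{equation}\label{frame}
\pa_sF=\big(\pa_sF_0-\Re(\bar qF_1),\ \pa_sF_1+F_0q\big),\quad\pa_tF=\big(\pa_tF_0-\Re(\bar\psi F_1),\ (\pa_t+i\mathcal A)F_1+F_0\psi\big).
\end{equation}
Let $\Phi:=\lambda\tau-\pa_{ss}\tau+\Omega\tau\times\pa_s\tau$ and $h:=\lambda+2|q|^2$. The compatibility of \eqref{frame} and the equation $\pa_{tt}\tau=\pa_{ss}\Phi$ amount to the system
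\begin{align*}
(\pa_t+i\mathcal A)q&=\pa_s\psi,\\
(\pa_t+i\mathcal A)\psi&=-\pa_s^3q+i\Omega\pa_{ss}q+\pa_s\big((h-|q|^2)q\big)+q\,\pa_s\big(h-\tfrac12|q|^2\big),\\
(-\pa_{ss}+|q|^2)h&=|\psi|^2+|q|^4-|\pa_sq|^2+\Omega\Im(\bar q\pa_sq).
\end{align*}

We solve it with $q$, $\pa_sq$ and $\psi$ in $\Sigma^j:=H^j\cap L^2(\ip s^{2j}ds)$, for $j\geq1$. The operator $-\pa_{ss}$ is Fredholm of index zero from $\{h\in L^\infty:\ip s^2\pa_{ss}h\in L^1\}$ to $L^1(\ip s^2ds)$. Multiplication by $|q|^2$ is compact between these spaces, and the sum is injective when $q\neq0$. The third equation thus determines a bounded function $h$, and shows that $\pa_sh\in H^{j+1}$.

Define $q_1$ by $\hat q_1:=\ip{\xi-\Omega/2}\hat q$. For the unknowns $q_1\pm\psi\in\Sigma^j$, the linear part of the first two equations is the Fourier multiplier $\pm i\xi\ip{\xi-\Omega/2}$, which generates a group on $\Sigma^j$, plus the bounded term $\mp(1+\Omega^2/4)\pa_sq$. The remaining terms are locally Lipschitz in $\Sigma^j$ on the set $q\neq0$. By the Moser inequalities, their $\Sigma^j$ norm is bounded by that of the unknowns, times a locally bounded function on the same set in $\Sigma^1$. A contraction argument and the Gronwall lemma give a solution on an interval independent of $j$, hence with values in $\mathcal S(\R)$.

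Integrating \eqref{frame}, we recover $\tau$, with $\pa_t\tau\in\mathcal S(\R)$ and therefore $\tau-e\in\mathcal S(\R)$. Since $\pa_s\Phi\in\mathcal S(\R)$, it remains to set $v:=v^0+\int_0^t\pa_s\Phi$.
\end{proof}

\end{document}
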